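\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\k{\kappa}
\def\l{\lambda}
\def\G{\Gamma}
\def\z{\zeta}
\def\sql{\sqrt{\lambda}}
\def\ha{\tfrac12}
\def\N{{\cal N}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\KK{{\rm K}}
\def\tr{{\rm tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\adss{$AdS_5\times S^5$}
\def\adt{$AdS_2\times S^2$}

\begin{document}

\title{Closed string exchange and the complete $1/N$ correction\\
to the D3-brane circular Wilson loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop determinant on the Drukker--Fiol D3-brane does not reproduce the $1/N$
correction to the circular Wilson loop in the rank $k$ symmetric representation.
We compute a second contribution of the same order, the interaction of the brane with its
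own supergravity field. We combine it with the determinant by using a nearby D3-brane as a
regulator, together with the known cancellation of excited strings in the four-derivative
part of the annulus. The logarithmic divergences cancel. With the gauge field zero modes
included, the correction is
$\frac12\ln\big(32\pi N\k^3\sqrt{1+\k^2}\big)+2\k^2$, where $\k=k\sql/4N$.
This is the strong coupling $SU(N)$ gauge theory result for all $\k$, including the
numerical constant. The agreement extends to Young diagrams with any fixed number of long rows.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

The half-BPS circular Wilson loop (WL) of $\N=4$ $SU(N)$ super Yang--Mills theory in the
rank $k$ symmetric representation is dual to a D3-brane in \adss\ with $k$ units of electric
flux \cite{DF,GP,HK}. To compare the two sides one expands in $1/N$ at fixed 't~Hooft coupling
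$\l$ and fixed
\begin{equation}
\k=\frac{k\sql}{4N}\equiv\sinh u\ ,
\end{equation}
and then takes $\l$ large in each term. We do not divide the trace by the dimension of the
representation, and write
\begin{equation}
\langle W\rangle=e^{-\G}\ ,\qquad \G=\G_0+\G_1+O(N^{-1})\ ,\qquad
\G_0=-2N\big(\k\sqrt{1+\k^2}+u\big)\ . \label{G0}
\end{equation}
The leading term is the classical D3-brane action \cite{DF}. For the next term the Gaussian
matrix model \cite{MM} gives
\begin{equation}
\G_1=\ha\ln\Big(32\pi N\,\k^3\sqrt{1+\k^2}\Big)+2\k^2\ . \label{main}
\end{equation}
The $\k$-dependence of the logarithm was found for the $k$-wound loop in \cite{KKM} and for
the symmetric representation in \cite{CL,CMZ}. The term $2\k^2$ is the difference between
$SU(N)$ and $U(N)$.

On the string side, Buchbinder and Tseytlin \cite{BT} computed the determinant of the
D3-brane fluctuations found in \cite{FP}. They obtained
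\begin{equation}
\G_1^{\rm BT}=\ln(L\Lambda)+\ha\ln\frac{\k^3}{\sqrt{1+\k^2}}+C_1\ , \label{BT}
\end{equation}
where $L$ is the $AdS_5$ radius, $\Lambda$ is a UV cutoff and $C_1$ is a number. If the
divergence and the constants are dropped, this agrees with \eqref{main} for $\k\ll1$.
They conjectured that it describes the symmetric representation for all $\k$, but the matrix
model results \cite{CL,CMZ} exclude this. The discrepancy (see also \cite{FLPZ}) has remained
open. It was recently confirmed in \cite{CMZ}, and both \cite{CL} and \cite{CMZ} name
backreaction as a possible cause.

Our aim is to derive all of \eqref{main} from the D3-brane. Backreaction must indeed be
included. In $AdS$ units the brane tension is of order $N$ and Newton's constant is of order
$N^{-2}$, so the energy of the brane in its own field is of order $N^0$, like the determinant.
The two effects come from opposite ends of the moduli space of one string diagram, the annulus.
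For a set of D3-branes at positions $u_a$ we write
\begin{equation}
\G_1=\sum_{a,b}\A(u_a,u_b)\ , \label{sumA}
\end{equation}
where $\A(u,u')$ is the one-loop free energy of open strings going from the brane at $u$ to
the brane at $u'$. We will find $\A(u,u)$ by subtracting and adding $\A(u,u')$, with
$\delta=u-u'$ small and positive.

There are two computations. In the open string channel the stretched strings act as a
Pauli--Villars regulator for the massless ones. The lightest multiplets give the finite result
\begin{equation}
\A(u,u)-\A(u,u')=\ha\ln\Big(8\pi N\k\sqrt{1+\k^2}\Big)+\ln\delta
-\ha\ln\big(1-e^{-\sql\,\k\,\delta}\big)\ . \label{open}
\end{equation}
In the closed string channel, the exchange of all supergravity fields between two branes at
arbitrary $u>u'$ gives
\begin{equation}
\A(u,u')=\ln\frac{\sinh\frac{u+u'}{2}}{\sinh\frac{u-u'}{2}}+2\k\k'
\ \ \xrightarrow{\ \delta\ll1\ }\ \ \ln\frac{2\k}{\delta}+2\k^2\ . \label{closed}
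\end{equation}
For $\l^{-1/4}\ll\delta\ll1$ the last term in \eqref{open} is negligible and $\ln\delta$
cancels in the sum. What remains is exactly \eqref{main}. No counterterm or adjustable
constant is involved.

One input goes beyond field theory. Ordinary decoupling of massive strings justifies
\eqref{open} when the distance $L\delta$ is much smaller than the string length, and
\eqref{closed} when it is much larger. To use both at the same $\delta$ we rely on the
cancellation of excited strings in the four-derivative part of the annulus
\cite{DKPS,MSS,Basu}, stated in section \ref{s4}. This property is known from string
perturbation theory around flat space. We apply it to the weakly curved \adss\ background
without rederiving it from the sigma model. It takes the place of the assumption in \cite{BT}
that massive strings may be ignored.

The same formulae give the correction for a Young diagram with a fixed number of rows
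$k_1>\dots>k_n$ of order $N$, which is dual to $n$ D3-branes \cite{GP}:
\begin{align}
\G_1={}&\sum_a\ha\ln\Big(32\pi N\k_a^3\sqrt{1+\k_a^2}\Big)+2\Big(\sum_a\k_a\Big)^2\nonumber\\
&+\sum_{a<b}\Big[\,2\ln\frac{\sinh\frac{u_a+u_b}{2}}{\sinh\frac{u_a-u_b}{2}}
+\ln\big(1-e^{-\sql(\cosh u_a-\cosh u_b)}\big)\Big]\ . \label{rows}
\end{align}
The last logarithm survives at large $\l$ only if $u_a-u_b=O(\l^{-1/2})$.
This expression also agrees with the matrix model. The case $n=2$ tests \eqref{open} and
\eqref{closed} separately, each in the range where it needs only ordinary decoupling.

Section \ref{s1} describes the classical solution and its fluctuations. We derive
\eqref{open} in section \ref{s2} and \eqref{closed} in section \ref{s3}, and combine them in
section \ref{s4}. In Appendix \ref{aA} we evaluate the determinants, which also gives $C_1$ in
closed form. In Appendix \ref{aB} we solve the D3-brane equations in a general half-BPS
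background. Appendix \ref{aC} contains the matrix model comparison.

\section{Annulus correction to the D3-brane action}

\subsection{Classical solution and fluctuation action}\label{s1}

We write the \adss\ metric as
\begin{equation}
ds^2=L^2\big(du^2+\cosh^2u\,ds^2_{AdS_2}+\sinh^2u\,ds^2_{S^2}
+d\theta^2+\sin^2\theta\,ds^2_{S^4}\big)\ ,\qquad L^2=\sql\,\alpha'\ . \label{metric}
\end{equation}
Unit-radius volume forms are denoted by $\omega$. As usual, divergences proportional to the
length of the loop are dropped, so that $\int\omega_{AdS_2}=-2\pi$. The D3-brane has tension
$T_3=N/(2\pi^2L^4)$. It wraps \adt\ at $\theta=0$ and $\sinh u=\k$, and carries the field
\cite{DF,FP}
\begin{equation}
2\pi\alpha'F=iL^2\cosh u\ \omega_{AdS_2}\ . \label{flux}
\end{equation}
Its quadratic fluctuations form a massless abelian $\N=4$ vector multiplet in the open string
metric $G$, which is \adt\ with both radii equal to $a=L\k$ \cite{FP,BT}. The Maxwell term is
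\begin{equation}
\frac{1}{4e^2}\int\sqrt G\,f_{\alpha\beta}f^{\alpha\beta}\ ,\qquad
\frac1{e^2}=(2\pi\alpha')^2\,T_3\coth u=\frac{2N}{\l}\coth u\ . \label{e}
\end{equation}

Now add a second brane at $u'=u-\delta$, with $L\delta\ll\sqrt{\alpha'}$. The light fields are
those of $U(2)$ $\N=4$ theory on the same space.\footnote{Operators of dimension above four are
suppressed at large $\l$. Those of dimension four are fixed by the flat space limit, and the
quadratic terms by the abelian action. The remaining candidate, a cubic term
$\tr\,\Phi^I[\Phi^J,\Phi^K]$, is forbidden by $SO(5)$ symmetry.}
The off-diagonal multiplet has mass $m=L\delta/2\pi\alpha'$ with respect to $G$ \cite{SW}, and
unit charge under the difference of the two fields \eqref{flux}. To first order in $\delta$,
\begin{equation}
ma=q\ ,\qquad F-F'=iq\,\omega_{AdS_2}\ ,\qquad q\equiv\frac{\sql}{2\pi}\,\k\,\delta\ . \label{q}
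\end{equation}
The appearance of the same $q$ in the mass and in the field is the BPS condition.

\subsection{Open string channel}\label{s2}

We set $a=1$ and let $\mu=a\Lambda$ be the dimensionless cutoff. The free energy of the
non-zero modes of one multiplet is
\begin{equation}
\ha\,{\rm Str}\ln\frac{\Delta}{\mu^2}=-\z(0)\ln\mu-\ha\z'(0)\ ,\qquad
\z(s)=\frac1{\G(s)}\int_0^\infty dt\,t^{s-1}\,\KK(t)\ , \label{zeta}
\end{equation}
where $\KK(t)$ is the supertrace of $e^{-t\Delta}$ over these modes.

Let $-D_b^2$ be the scalar Laplacian on $AdS_2$ in the gauge field with curvature
$b\,\omega_{AdS_2}$, and let $\hat\Delta_b=-D_b^2-b^2-\frac14$. Its heat kernel, including the
discrete spectrum, is known \cite{Fay}. Multiplied by the volume $-2\pi$ it gives
\begin{equation}
h_b(t)\equiv{\rm Tr}\,e^{-t\hat\Delta_b}
=-\frac{2\pi}{(4\pi t)^{3/2}}\int_0^\infty dr\,\frac{r\cosh br}{\sinh\frac r2}\,e^{-r^2/4t}\ .
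\label{hb}
\end{equation}
This is entire in $b$, so it may be continued to the imaginary field \eqref{q}.

We use the background Feynman gauge and square the Dirac operator. A component with $AdS_2$
helicity $\sigma=0,\pm\frac12,\pm1$ couples to the gauge field and the spin connection through
$b=iq-\sigma$. Including its curvature coupling, magnetic moment and mass, its operator is
\begin{equation}
\Delta=-D_b^2-|\sigma|+2iq\sigma+q^2+\Delta_{S^2}
=\hat\Delta_{iq-\sigma}+\big(|\sigma|-\ha\big)^2+\Delta_{S^2}\ .
\end{equation}
For scalars on $S^2$ the eigenvalues of $\Delta_{S^2}+\frac14$ are $\nu^2$ with
$\nu=\frac12,\frac32,\dots$ and multiplicity $2\nu$. Each of the two vector polarizations along
$S^2$ has the same spectrum without $\nu=\frac12$. For each spinor chirality the eigenvalues of
$\Delta_{S^2}$ are $\nu^2$ with $\nu=1,2,\dots$ and multiplicity $2\nu$. The vector, two
ghosts, six scalars and four Majorana fermions therefore give
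\begin{align}
\KK(t)={}&\sum_{\nu=\frac12,\frac32,\dots}2\nu\,e^{-t\nu^2}\big(h_{iq+1}+h_{iq-1}+6h_{iq}\big)
-2e^{-t/4}h_{iq}\nonumber\\
&-4\sum_{\nu=1,2,\dots}2\nu\,e^{-t\nu^2}\big(h_{iq+\frac12}+h_{iq-\frac12}\big)\ . \label{K}
\end{align}
We show in Appendix \ref{aA} that for $q>0$
\begin{equation}
\z(0)=-1\ ,\qquad \z'(0)=\frac32+\ln\frac{q^2}{1-e^{-2\pi q}}\ . \label{zq}
\end{equation}
The free energy of the stretched multiplet, for one orientation of the string, is thus
\begin{equation}
\G_W=\ln\mu-\frac34-\ha\ln\frac{q^2}{1-e^{-2\pi q}}\ . \label{GW}
\end{equation}

For the massless multiplet we put $q=0$. Then \eqref{K} contains the $t$-independent term
$e^{-t/4}(h_1+h_{-1}-2h_0)=-1$. It is the regularized number of gauge field zero modes on
$AdS_2$ \cite{zero}. With this term removed, Appendix \ref{aA} gives
\begin{equation}
\z(0)=0\ ,\qquad C_1\equiv-\ha\z'(0)=\ha\ln2\pi-\frac34\ . \label{C1}
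\end{equation}

The removed term is the whole contribution of the ghosts and of the gauge field along $AdS_2$
that are constant on $S^2$. These fields form a two-dimensional compact Maxwell theory with
coupling $e_2^2=e^2/4\pi$, whose path integral we can do exactly (cf.\ \cite{Maxwell}).
The normalization \eqref{zeta} corresponds to the measure $\prod\mu\,da_n/\sqrt{2\pi}$ for
canonically normalized modes of the gauge field, and $\prod\mu^2d\alpha_n/\sqrt{2\pi}$ for those
of the gauge parameter. Consider first a sphere of area $A$. The non-zero modes cancel, and the
constant gauge transformations have volume $\mu^2\sqrt{2\pi A}/e_2$. Poisson resummation of the
sum over bundles gives
\begin{equation}
Z_{\rm sphere}=\frac{e_2}{\mu^2\sqrt{2\pi A}}\sum_{n\in\mathbb Z}e^{-2\pi^2n^2/e_2^2A}
=\frac{e_2^2}{2\pi\mu^2}\sum_{p\in\mathbb Z}e^{-e_2^2p^2A/2}\ .
\end{equation}
Cutting along the equator, each term on the right is the square of the disc amplitude for the
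unit-norm state with electric flux $p$. The WL fixes the total flux to be $k$, so the
fluctuation has $p=0$ and
\begin{equation}
Z_{\rm disc}=\frac{e_2}{\sqrt{2\pi}\,\mu}\ ,\qquad e_2^2=\frac{\l}{8\pi N}\tanh u\ . \label{disc}
\end{equation}
Together with \eqref{C1} this gives the free energy of the massless multiplet,
\begin{equation}
\G_{\rm massless}=\ln\mu-\frac34+\ln\frac{2\pi}{e_2}\ . \label{Gm}
\end{equation}
The cutoff drops out of the difference of \eqref{Gm} and \eqref{GW}:
\begin{equation}
\G_{\rm massless}-\G_W=\ln\frac{2\pi q}{e_2}-\ha\ln\big(1-e^{-2\pi q}\big)\ .
\end{equation}
By \eqref{q} and \eqref{disc}, $2\pi q/e_2=\delta\sqrt{8\pi N\sinh u\cosh u}$. We have thus
obtained \eqref{open}.

\subsection{Closed string channel}\label{s3}

Consider two branes at $u_1>u_2$ whose distance is large in string units. Their interaction
$2\A(u_1,u_2)$ is the first-order change in the action of the second brane caused by the
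supergravity field of the first.

This field preserves the symmetries of the WL. The general local half-BPS solution with these
symmetries was found in \cite{DEG}, following \cite{Yam,Lunin}. It is a fibration of
$AdS_2\times S^2\times S^4$ over the upper half $z$-plane and is determined by one holomorphic
function $y(z)$; the formulae are in Appendix \ref{aB}. On the real axis there is a cut, where
$S^2$ shrinks. There $y$ is imaginary if the R-R potential $C_2$ is regular, and it vanishes
like a square root at the endpoints. Off the cut $y$ is real and $S^4$ shrinks. The background
\eqref{metric} corresponds to
\begin{equation}
y=\sqrt{z^2-1}\ ,\qquad z=\cosh(u+i\theta)\ . \label{y0}
\end{equation}
In Appendix \ref{aB} we show, for general $y$, that a D3-brane with flux parameter $\k$ sits at
the real point $x$ with $y(x)=\k$ and has the action
\begin{equation}
\G_{\rm probe}=-4N\Big[\k\,x-\int_{x_+}^x y(x')\,dx'\Big]\ . \label{probe}
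\end{equation}
Here $x_+$ is the right end of the cut. For \eqref{y0} this gives \eqref{G0}.\footnote{The real
axis was related to the matrix model eigenvalue axis in \cite{Yam}, and $y(z)$ to the spectral
curve in \cite{OT}; see also \cite{KKM}. We do not use these identifications.}

It remains to find the perturbation $\delta y$ produced by the first brane, which is at
$x_1=\cosh u_1$. A stack of D3-branes corresponds to an additional cut \cite{DEG,BE}, and in the
linear approximation this becomes a simple pole. By \eqref{j}, the five-form flux through the
$S^4$ fibred over an arc is proportional to $\im\int y\,dz$. The term $-1/2z$ in the large $z$
expansion of \eqref{y0} carries $N$ units. One brane therefore has residue $-1/2N$.
We check in Appendix \ref{aB} that this pole gives the short-distance field of a D3-brane with
the electric field \eqref{flux}.

The ends of the cut may move, so $\delta y$ may have inverse square root singularities at
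$z=\pm1$. The function $\sqrt{z^2-1}\,\delta y$ is real on the whole real axis. By reflection it
is meromorphic in the plane, with a single pole at $x_1$. Fixing the asymptotic dilaton requires
$\delta y$ to be bounded at infinity. Hence
\begin{equation}
\delta y=\frac1{\sqrt{z^2-1}}\Big[c_1z+c_0-\frac{\k_1}{2N(z-x_1)}\Big]
=c_1+\frac{c_0}{z}+\frac{c_1-\k_1/N}{2z^2}+O(z^{-3})\ .
\end{equation}
The total five-form flux must remain $N$, so $c_0=0$. The $z^{-2}$ term is proportional to the
boundary value of the NS-NS $B$-field (Appendix \ref{aB}). As in \cite{AD} we require this to
vanish, which is the boundary condition of the $SU(N)$ theory. Then $c_1=\k_1/N$ and
\begin{equation}
\delta y=\frac{\k_1}{2N\sqrt{z^2-1}}\Big(2z+\frac1{x_1-z}\Big)\ . \label{dy}
\end{equation}

The action \eqref{probe} is stationary in $x$, and $y(x_+)=0$. Its first-order variation at
fixed $\k_2$ is therefore
\begin{align}
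2\A(u_1,u_2)&=4N\int_1^{\cosh u_2}\delta y\,dx
=2\k_1\int_0^{u_2}du\,\Big(2\cosh u+\frac1{\cosh u_1-\cosh u}\Big)\nonumber\\
&=4\k_1\k_2+2\ln\frac{\sinh\frac{u_1+u_2}2}{\big|\sinh\frac{u_1-u_2}2\big|}\ .
\end{align}
This is \eqref{closed}. It is symmetric in the two branes, as an exchange amplitude must be,
although the derivation treated them differently.

\subsection{Total correction}\label{s4}

Write the annulus as $\A(u,u')=\int\frac{dT}{2T}\,{\cal Z}(T,d)$, where $T$ is the open string
modulus and $d=L\delta\ll L$. The proper time is of order $\alpha'T$ in the open channel and
$\alpha'/T$ in the closed one. In the range
\begin{equation}
\l^{-1/2}\ll T\ll\l^{1/2} \label{range}
\end{equation}
both are small compared with $L^2$, so $\cal Z$ can be expanded in derivatives of the
background. The relative field $F-F'$, the extrinsic curvature and the R-R flux each count as one
derivative. Since the worldvolume is of size $L^4$, the four-derivative term is of order $\l^0$,
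and the higher terms vanish at large $\l$.

The property that we take from \cite{DKPS,MSS,Basu} is the following. \emph{For nearly parallel
D-branes the derivative expansion of $\cal Z$ starts at fourth order, and at this order the string
oscillators cancel, so that $T$ and $d$ enter only through the classical action}
\begin{equation}
{\cal Z}(T,d)={\cal Z}_0(\tau)\ ,\qquad \tau=\frac{T\,d^2}{2\pi\alpha'}\ . \label{BPS}
\end{equation}
The usual reason is that the Green--Schwarz annulus has eight fermionic zero modes, and absorbing
each pair costs one derivative. At fourth order the vertices are saturated by the zero modes, and
the bosonic and fermionic oscillator determinants cancel. Explicit examples are the $v^4$
potential \cite{DKPS}, its spin-dependent partners \cite{MSS} and the $R^2$ term on a D3-brane
\cite{Basu}. As stated in the introduction, we use \eqref{BPS} as an input.

For $T\gg1$ only the lightest open strings contribute to $\cal Z$. By \eqref{BPS} their
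contribution then represents $\cal Z$ throughout the range \eqref{range}. The remaining region
$T\lesssim\l^{-1/2}$ describes closed strings propagating over distances of order $L$. It is
insensitive to $d\ll L$ and cancels in $\A(u,u)-\A(u,u')$. Hence \eqref{open} holds for all
$\delta\ll1$.

We may now choose $\l^{-1/4}\ll\delta\ll1$, where \eqref{closed} also holds. Adding the two,
\begin{align}
\G_1=\A(u,u)&=\Big[\ha\ln\big(8\pi N\k\sqrt{1+\k^2}\big)+\ln\delta\Big]
+\Big[\ln\frac{2\k}{\delta}+2\k^2\Big]\nonumber\\
&=\ha\ln\Big(32\pi N\k^3\sqrt{1+\k^2}\Big)+2\k^2\ , \label{total}
\end{align}
which is \eqref{main}. The cancellation of $\ln\delta$ is a test of \eqref{BPS} in this
background, because the two coefficients come from independent computations.

Substituting \eqref{total} back into \eqref{open} shows that \eqref{closed} extends down to
$\delta\sim\l^{-1/2}$ once $\ha\ln(1-e^{-2\pi q})$ is added to it. The sum \eqref{sumA} then
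gives \eqref{rows}.

We can now see how \eqref{total} differs from \eqref{BT}. In \cite{BT} the factor $\coth u$ in
the fluctuation action was taken to contribute $-\ha\ln\coth u$. When the same factor appears in
the norms of the fields, it drops out of the non-zero eigenvalues. It remains only in the zero
mode integral \eqref{disc}, where it contributes $+\ha\ln\coth u$. In addition, closed string
exchange contributes $\ln\k+2\k^2$. The total change in the $\k$-dependence is
\begin{equation}
\ln\coth u+\ln\k+2\k^2=\ha\ln(1+\k^2)+2\k^2\ .
\end{equation}
It vanishes as $\k\to0$, which explains the agreement found in \cite{BT} in that limit.
For small $\k$ the prefactor $e^{-\G_1}$ becomes $N\sqrt{2/\pi}\,(k\sql)^{-3/2}$. This is the
prefactor of the planar $k$-wound loop $2NI_1(k\sql)/(k\sql)$, with its normalization.

\appendix

\section{Determinants of charged and neutral multiplets on \texorpdfstring{\adt}{AdS2 x S2}}
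\label{aA}

We will turn the sums in \eqref{K} into one elementary integral, in the spirit of the character
method of \cite{char}, keeping track of the finite terms that this produces. For an odd function
$\phi(r)=\phi_{-1}r^{-1}+\phi_1r+\phi_3r^3+\dots$ define
\begin{equation}
h[\phi]=\frac1{\sqrt{4\pi t}}\int_0^\infty dr\,\phi(r)\,\partial_re^{-r^2/4t}\ .
\end{equation}
With $S=\sinh\frac r2$ and $C=\cosh\frac r2$, eqs.~\eqref{hb} and \eqref{K} read
\begin{gather}
\KK=\sum_{\nu=\frac12,\frac32,\dots}2\nu\,e^{-t\nu^2}h[\phi^B]
-\sum_{\nu=1,2,\dots}2\nu\,e^{-t\nu^2}h[\phi^F]+e^{-t/4}h[\phi^X]\ , \label{K2}\\
\phi^B=\frac{4S^2+8}{S}\cos qr\ ,\qquad \phi^F=\frac{8C}{S}\cos qr\ ,\qquad
\phi^X=-\frac2S\cos qr\ .
\end{gather}
We compare the $\z$-function of a single term $e^{-t\nu^2}h[\phi]$ with a simpler function:
\begin{align}
\z_\nu(s)&=\int_0^\infty dr\,\phi\ \partial_r\Big[\frac1{\G(s)}\int_0^\infty dt\,t^{s-1}
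\frac{e^{-t\nu^2-r^2/4t}}{\sqrt{4\pi t}}\Big]\ ,\nonumber\\
\xi_\nu(s)&=\int_0^\infty dr\,\phi\ \partial_r\Big[\frac{r^{2s-1}e^{-\nu r}}{2\G(2s)}\Big]\ .
\end{align}
Both are defined by continuation from large $\re s$.\footnote{For the part $4S\cos qr$ of
$\phi^B$, the value at $\nu=\frac12$ is the limit from $\nu>\frac12$. This is legitimate for
$q>0$, since $e^{-t/4}h[4S\cos qr]=-\sum_\pm(\frac12\pm iq)\,e^{-t(q^2\mp iq)}$ decays at
large $t$.}
Both square brackets equal $s\,e^{-\nu r}/r+O(s^2)$. If $\phi=O(r^5)$, the integrals converge near
$s=0$ and are $O(\nu^{-4-2\re s})$. Their sums with weight $2\nu$ then converge and differ by
$O(s^2)$. So only the first three Laurent coefficients of $\phi$ can affect $\z'(0)-\xi'(0)$.

For $\phi=r^{2j+1}$ the integrals are elementary. With $(x)_j=\G(x+j)/\G(x)$,
\begin{equation}
\z_\nu-\xi_\nu=(j+\ha)\,4^j\,(s)_j\,\big[(s+\ha)_j-(\ha)_j\big]\,\nu^{-2s-2j}\ .
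\end{equation}
For $j=-1$ this is $[-\frac s2+O(s^2)]\,\nu^{2-2s}$. For $j=0$ it vanishes. For $j=1$ it is
$6s^2\nu^{-2-2s}$, which contributes because $\sum_\nu2\nu^{-1-2s}=s^{-1}+O(1)$.
In our case $\phi^B_{-1}=\phi^F_{-1}=16$, $\phi^X_{-1}=-4$, and
\begin{equation}
\phi^B-\phi^F=\frac{4(C-1)^2}{S}\cos qr=\frac{r^3}{8}+O(r^5)\ .
\end{equation}
Let $\xi(s)$ be the sum of all the $\xi_\nu$ with the weights in \eqref{K2}. Using the Hurwitz and
Riemann values $\z_H(-3,\frac12)=-\frac7{960}$ and $\z_R(-3)=\frac1{120}$, we get
$\z(0)=\xi(0)$ and
\begin{equation}
\z'(0)-\xi'(0)=-16\Big(-\frac7{960}-\frac1{120}\Big)+\frac12+\frac68=\frac32\ , \label{anom}
\end{equation}
independently of $q$. The middle term comes from $\phi^X$.

To compute $\xi$ we integrate by parts. The sum $\sum2\nu e^{-\nu r}$ equals $C/2S^2$ for
half-integer $\nu$ and $1/2S^2$ for integer $\nu$, so
\begin{gather}
\xi(s)=\frac1{2\G(2s)}\int_0^\infty dr\,r^{2s-1}\,w(r)\ ,\\
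w=-\frac{C\,\partial_r\phi^B}{2S^2}+\frac{\partial_r\phi^F}{2S^2}-(C-S)\,\partial_r\phi^X
=\Big(\frac2{e^r-1}-1\Big)\cos qr+2q\sin qr\ .
\end{gather}
Therefore
\begin{equation}
\xi(s)=\re\z_H(2s,1+iq)-\ha\,q^{-2s}\cos\pi s+q^{1-2s}\sin\pi s\ .
\end{equation}
From $\z_H(0,x)=\frac12-x$, $\z_H'(0,x)=\ln\G(x)-\frac12\ln2\pi$ and
$|\G(1+iq)|^2=\pi q/\sinh\pi q$ we find
\begin{equation}
\xi(0)=-1\ ,\qquad
\xi'(0)=\ln\frac{\pi q}{\sinh\pi q}-\ln2\pi+\ln q+\pi q=\ln\frac{q^2}{1-e^{-2\pi q}}\ .
\end{equation}
Together with \eqref{anom} this gives \eqref{zq}.

For $q=0$ we remove the zero mode term $e^{-t/4}h[4S]=-1$. It is a single mode with
$\phi_{-1}=0$, so \eqref{anom} is unchanged. Its contribution to $w$ is $-1-e^{-r}$. What is
left is
\begin{equation}
w=\frac2{e^r-1}+e^{-r}\ ,\qquad \xi(s)=\z_R(2s)+\ha\ ,\qquad \z'(0)=\frac32-\ln2\pi\ ,
\end{equation}
which gives \eqref{C1}.\footnote{This corrects the value $C_1=-0.809684\dots$ in \cite{BT}. That
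value uses the number $0.237101\dots$ for the integral called $I_2$ there, whereas the inequality
$\re\psi(iv)\le\z_R(3)v^2$ implies $I_2\le\z_R(3)/252$.}

As a check, take $q\to\infty$ in \eqref{K2} at fixed $\tau=tq^2$. The two sums
$\sum2\nu e^{-t\nu^2}$ are $\frac1t+\frac1{12}+\frac{7t}{480}+\dots$ and
$\frac1t-\frac16-\frac t{60}+\dots$, so
\begin{equation}
\KK\ \to\ h\Big[\Big(\frac{r^3}{8t}+\frac r2+\frac{3t}{2r}\Big)\cos qr\Big]
=-\big(1-2\tau+\ha\tau^2\big)e^{-\tau}\ .
\end{equation}
This is $-{\cal Z}_0(\tau)$ in the notation of \eqref{BPS}. Its Mellin transform gives
$\z'(0)=\frac32+\ln q^2$, in agreement with \eqref{zq}.

\section{D3-brane probe in a general half-BPS background}\label{aB}

We use the solution of \cite{DEG} in the form given in eqs.~(3.7)--(3.11) of \cite{BE}. We take
its two harmonic functions to be $h_1=\frac12L^2\,\im y(z)$ and $h_2=\frac12L^2\,\im z$, and
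measure the dilaton $\Phi$ from its asymptotic value. Put $z=x+iv$, $\eta=\im y$ and
\begin{equation}
n_1=\eta\,\big(\eta\,\re y'-v|y'|^2\big)\ ,\qquad n_2=v\,\big(\eta-v\,\re y'\big)\ .
\end{equation}
In the string frame and Lorentzian signature the fields are
\begin{gather}
ds^2=L^2\big(g_1ds^2_{AdS_2}+g_2ds^2_{S^2}+g_4ds^2_{S^4}+g_\Sigma|dz|^2\big)\ ,\qquad
e^{2\Phi}=\frac{n_2}{n_1}\ ,\\
g_1=\frac{\eta^2\sqrt{n_2\,\re y'}}{n_1}\ ,\qquad g_2=\frac{v^2}{g_4}\ ,\qquad
g_4=\sqrt{\frac{n_2}{\re y'}}\ ,\\
B=L^2b_1\,\omega_{AdS_2}\ ,\qquad C_2=L^2b_2\,\omega_{S^2}\ ,\qquad
F_5=L^4(1+*)\,dj\wedge\omega_{S^4}\ ,\\
b_1=-x-\frac{\eta^2v\,\im y'}{n_1}\ ,\qquad b_2=\re y+\frac{\eta\,v^2\,\im y'}{n_2}\ ,\\
j=3\,\im\!\int^z\! y\,dz-3v\,\re y-v\,\eta\,\frac{\im y'}{\re y'}\ . \label{j}
\end{gather}
The function $g_\Sigma$ will not be needed. For \eqref{y0} one recovers \eqref{metric}, with
$\Phi=b_1=b_2=0$ and $dj=-4\sin^4\theta\,d\theta$.

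The combination $b_1+x$ is unchanged by real shifts of $z$ and $y$. Up to such shifts, a function
$y=z+{\rm const}-\frac1{2z}-\frac{\bar x}{2z^2}+O(z^{-3})$ agrees with \eqref{y0} through order
$z^{-2}$, with $z\to z-\bar x$. The $O(z^{-3})$ terms change $b_1$ by $O(|z|^{-1})$. Hence
$b_1\to-\bar x$ at infinity, as used in section \ref{s3}.

Near the real axis to the right of the cut, write $y_n=d^ny/dx^n$ and $D=y_1y_3-3y_2^2$.
Taylor expansion in $v$ gives, to leading order,
\begin{equation}
n_1=\tfrac13\,y_1D\,v^4\ ,\qquad n_2=\tfrac13\,y_3\,v^4\ ,\qquad
j={\rm const}-\frac{5y_2y_3-y_1y_4}{15\,y_1}\,v^5\ .
\end{equation}
On the axis we therefore have
\begin{gather}
g_1=\frac{y_1\sqrt{3y_1y_3}}{D}\ ,\qquad g_2=\sqrt{\frac{3y_1}{y_3}}\ ,\qquad
e^{2\Phi}=\frac{y_3}{y_1D}\ , \label{axis}\\
b_1=-x-\frac{3y_1y_2}{D}\ ,\qquad b_2=y+\frac{3y_1y_2}{y_3}\ .
\end{gather}
By self-duality $F_5$ contains $L^4f\,dx\wedge\omega_{AdS_2}\wedge\omega_{S^2}$, with
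\begin{equation}
f=-\frac{g_1g_2}{g_4^2}\,\partial_vj=\frac{3y_1^2\,(5y_2y_3-y_1y_4)}{y_3D}\ . \label{f}
\end{equation}

Place a D3-brane at a point $x$ of the axis, with Euclidean field
$2\pi\alpha'F=iL^2E\,\omega_{AdS_2}$, and let $\F=E+b_1$. Its Wess--Zumino term is the integral of
$F_5+(B+2\pi\alpha'F)\wedge dC_2$ over the region between $x_+$ and $x$. We add the boundary term
$-ik\oint A=-4N\k E$, which fixes the flux. Since $T_3L^4\cdot(-2\pi)(4\pi)=-4N$, the action
is\footnote{The orientations are those for which the probe is mutually BPS with the background.}
\begin{equation}
\G_{\rm probe}=-4N\Big[\ell-\int_{x_+}^xdx'\,\big(f+\F\,b_2'\big)+\k E\Big]\ ,\qquad
\ell=e^{-\Phi}g_2\sqrt{g_1^2-\F^2}\ . \label{act}
\end{equation}
By symmetry it is enough to extremize over the constants $x$ and $E$. We claim that the solution is
\begin{equation}
E=x\ ,\qquad y(x)=\k\ .
\end{equation}
Indeed, for $E=x$ we have
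\begin{equation}
\F=-\frac{3y_1y_2}{D}\ ,\qquad g_1^2-\F^2=\frac{3y_1^2}{D}\ ,\qquad \ell=\frac{3y_1^2}{y_3}\ ,
\qquad \partial_E\ell=\frac{3y_1y_2}{y_3}\ .
\end{equation}
As $b_2(x_+)=0$, the equation for $E$ is $\k=b_2-\partial_E\ell=y$. The equation for $x$ is
$\partial_x\ell-\F b_2'=f$. Here $\partial_x\ell$ equals the total derivative of $\ell$ along
$E=x$ minus $\partial_E\ell$. The left side is therefore
\begin{equation}
\frac{3y_1y_2}{y_3}-\frac{3y_1^2y_4}{y_3^2}
+\frac{3y_1y_2}{D}\Big(4y_1+\frac{3y_2^2}{y_3}-\frac{3y_1y_2y_4}{y_3^2}\Big)
=\frac{3y_1^2\,(5y_2y_3-y_1y_4)}{y_3D}\ ,
\end{equation}
which equals \eqref{f} for any $y$.

On the solution \eqref{act} gives $d\G_{\rm probe}/d\k=-4Nx$. As $\k\to0$ we have $x\to x_+$, the
$S^2$ shrinks and the action vanishes. Integrating in $\k$ we obtain \eqref{probe}.

Finally, we check the interpretation of the pole in \eqref{dy}. At a small proper distance $d$
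from $x_1$ along the axis, the most singular variation in \eqref{axis} comes from
$\delta y_3=3/[N(x-x_1)^4]$, with $|x-x_1|=\k_1d/L$. It multiplies $D$ by $H$ and $y_3$ by $H'$,
where
\begin{equation}
H=1+\frac{L^4}{Nd^4}\coth u_1\ ,\qquad H'=1+\frac{L^4}{Nd^4}\tanh u_1\ .
\end{equation}
Then $g_1\propto H'^{1/2}H^{-1}$, $g_2\propto H'^{-1/2}$ and $e^{2\Phi}=H'/H$. This is the flat
space F1--D3 solution \cite{F1D3} with one unit of D3-brane charge and an electric field equal to
$1/\cosh u_1$ of the critical one, as in \eqref{flux}.

\section{Comparison with the matrix model}\label{aC}

For $U(N)$ the WL is the average of $\tr_R\,e^M$ with weight $\exp(-\frac{2N}\l\tr M^2)$
\cite{MM}. Denote the eigenvalues of $M$ by $\sql\,x_i$. For a diagram with $n$ rows of order $N$,
the Weyl character formula leads to a saddle point with $n$ eigenvalues $x_1>\dots>x_n>1$ outside
the Wigner interval (see \cite{Yam2,CL} for $n=1$). The Weyl denominators between these and the
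other eigenvalues give corrections that are exponentially small in $\sql$ at each order in $1/N$.
Dropping them,
\begin{equation}
\langle W\rangle_{U(N)}\simeq\int d^nx\ e^{4N\sum_a\k_ax_a}\,\det_{a,b}K_N(x_a,x_b)\,
\prod_{a<b}\frac1{1-e^{-\sql(x_a-x_b)}}\ , \label{mm}
\end{equation}
where $K_N$ is the Hermite kernel and the integral is over a neighbourhood of the saddle.

For $x=\cosh u>1$ the orthonormal Hermite functions have the Plancherel--Rotach asymptotics
\cite{Sz}
\begin{equation}
\varphi_{N-j}(x)\simeq\frac{e^{(\frac12-j)u}\,e^{-Ng(u)}}{\sqrt{2\pi\sinh u}}\ ,\qquad
g(u)=\sinh u\cosh u-u\ .
\end{equation}
The Christoffel--Darboux formula then gives
\begin{equation}
K_N(x,x')=\frac{\varphi_N(x)\varphi_{N-1}(x')-\varphi_{N-1}(x)\varphi_N(x')}{2(x-x')}
\simeq\frac{e^{-Ng(u)-Ng(u')}}{4\pi\sqrt{\sinh u\sinh u'}\,\sinh\frac{u+u'}2}\ ,
\end{equation}
and Cauchy's determinant formula gives
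\begin{equation}
\det_{a,b}K_N(x_a,x_b)\simeq\prod_a\frac{e^{-2Ng(u_a)}}{4\pi\sinh^2u_a}\ \prod_{a<b}
\frac{\sinh^2\frac{u_a-u_b}2}{\sinh^2\frac{u_a+u_b}2}\ .
\end{equation}
The saddle point of \eqref{mm} is at $\sinh u_a=\k_a$, where the exponent equals
$-\sum_a\G_0(\k_a)$. Each Gaussian integral contributes $(\pi\tanh u_a/2N)^{1/2}$.
Integrating out the trace of $M$ gives the exact relation
\begin{equation}
\langle W\rangle_{SU(N)}=e^{-2(\sum_a\k_a)^2}\,\langle W\rangle_{U(N)}\ .
\end{equation}
Collecting these factors reproduces \eqref{rows}, and for $n=1$ it reproduces \eqref{main}.

\end{document}
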